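\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\g{\mathfrak{g}}
\def\z{\mathfrak{z}}
\def\fk{\mathfrak{k}}
\def\cF{\mathcal{F}}
\def\cJ{\mathcal{J}}
\def\cL{\mathcal{L}}
\def\cB{\mathcal{B}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Ext}{Ext}

\title[Cohen-Macaulay actions and their orbit spaces]
{On Cohen-Macaulay actions and their orbit spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the Cohen-Macaulay actions, and the equivariantly formal ones, among all smooth actions of compact connected Lie groups on closed manifolds. The criterion involves only the ordinary cohomology of orbit spaces. It comes from a decomposition theorem for the map from the Borel construction to the orbit space. We deduce that actions with orbifold quotient in positive curvature, and actions of cohomogeneity two in nonnegative curvature, are Cohen-Macaulay.
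\end{abstract}

\maketitle

\section{Introduction}\label{intro}

The equivariant cohomology of a group action is a module over a polynomial ring, and a basic problem is to decide when this module is as simple as the isotropy groups permit. (Throughout, $G$ is a compact connected Lie group acting smoothly on a closed connected manifold $M$, and cohomology has coefficients in $\bQ$.) The action is \emph{equivariantly formal} if $H^*_G(M)$ is free over $H^*(BG)$, and \emph{Cohen-Macaulay} if $H^*_G(M)$ is a Cohen-Macaulay module. The latter property has been established for several classes of actions: isotropy actions on symmetric spaces \cite{Go}, actions of cohomogeneity at most one \cite{GM}, and hyperpolar actions on symmetric spaces of compact type \cite{GHM}. In the last of these papers, O.~Goertsches, S.~Hagh Shenas Noshari and A.-L.~Mare also show that it is invariant under orbit equivalence. These results raise the question of which feature of the orbit structure is responsible for it.

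For tori there are answers under additional hypotheses, due to M.~Masuda and T.~Panov \cite{MP}, Goertsches and D.~T\"oben \cite{GT}, and A.~Ayzenberg and Masuda \cite{AM}. The most general one is the quotient criterion of M.~Franz \cite{Fr2}. It applies to torus actions with connected isotropy groups, after they have been made locally standard by blowing up. We know of no such criterion for non-abelian groups. In this paper we give one that holds for every action and needs no modification of the manifold.

Set $Q=M/G$ and $\rho(x)=\rank G_x$, and let $b$ be the maximum of $\rho$ on $M$. If $Y$ is any space on which $\rho$ is defined, we write $Y_i=\{\rho\ge i\}$. A \emph{face} of rank $k$ is a pair $(S,F)$, where $S\subset G$ is a $k$-dimensional torus and $F$ is a component of $M^S$ on which $\rho$ takes the value $k$. We usually denote it just by $F$. With $Z$ the centralizer of $S$ in $G$, put
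\[
C=F/Z,\qquad C^\circ=C\setminus C_{k+1}.
\]
For closed sets $B\subset A\subset C$ define
\[
\cL^*(A,B)=\varinjlim H^*(O\cap C^\circ,\,O'\cap C^\circ),
\]
where $(O,O')$ runs through the open neighborhoods of $(A,B)$ in $C$. Thus $\cL^*(C)=H^*(C^\circ)$, and for $i>k$ the group $\cL^*(C_i)$ is the cohomology of the link of $C_i$ in $C^\circ$. Restriction and the connecting homomorphisms of triples give the \emph{sequence of the face}:
\begin{multline}\label{faceseq}
0\to H^*(C^\circ)\to \cL^*(C_b)\to \cL^{*+1}(C_{b-1},C_b)\to\cdots\\
\cdots\to \cL^{*+b-k}(C_k,C_{k+1})\to 0 .
\end{multline}
Our main result is the following.

\begin{theorem}\label{main}
The action of $G$ on $M$ is Cohen-Macaulay if and only if the sequence of every face is exact. It is equivariantly formal if and only if, in addition, $b=\rank G$.
\end{theorem}

The same sequences compute the modules $\Ext^j(H^*_G(M),H^*(BG))$ additively, and hence the depth, when $M$ is orientable; see the appendix. The criterion makes no reference to weights, characteristic classes or codimensions. For tori this has the following consequence.

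\begin{corollary}\label{tori}
Suppose that two smooth torus actions on closed connected manifolds have homeomorphic orbit spaces, by a homeomorphism that preserves the dimension of orbits. If one action is equivariantly formal, or Cohen-Macaulay, then so is the other.
\end{corollary}

Thm.~\ref{main} follows from a statement about sheaves. For a face $F$, let $N$ be the group of all $g\in G$ that normalize $S$ and preserve $F$, and let $W=N/Z$. This is a finite group acting on $C$. Let $p:C\to Q$ be the natural map, and let $\cJ_F$ be the derived direct image of the constant sheaf $\bQ$ under the inclusion $C^\circ\to C$. Finally, let $P_F$ be the graded $W$-module $H^*(BS)$, modified by a degree shift and a sign character which are specified in Sect.~\ref{sec:dec}.

\begin{theorem}\label{dec}
Let $\pi:EG\times_GM\to Q$ be the projection. In the derived category of sheaves of vector spaces on $Q$ there is an isomorphism
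\[
R\pi_*\bQ\;\simeq\;\bigoplus_F\,\bigl(p_*\cJ_F\otimes P_F\bigr)^W,
\]
where $F$ runs through representatives of the conjugacy classes of faces.
\end{theorem}

On global sections, the splitting of equivariant cohomology by the rank of the isotropy groups goes back to J.~Duflot \cite{Du}. It was developed further, and related to depth, in \cite{AFP}, \cite{Fr1} and \cite{Ca}. The point of Thm.~\ref{dec} is that the splitting exists over the orbit space, so that it applies compatibly to all closed invariant subsets. The proof uses Duflot's idea of exploiting Euler classes, and the passage to normalizers of tori found in \cite{Ba} and \cite{GR}. Decompositions of a similar shape, with intersection complexes in place of $\cJ_F$, are known for symmetric complex algebraic stacks \cite{He}, \cite{BDIKP}; we do not use them.

The criterion is especially simple for \emph{infinitesimally polar} actions, that is, for actions whose slice representations are all polar. These include all polar actions and all actions of cohomogeneity two. By \cite{LT}, an isometric action is of this kind exactly when $Q$ is a Riemannian orbifold. We show that $\cL^*$ is then ordinary cohomology, and deduce:

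\begin{theorem}\label{curv}
Let $G$ act isometrically on $M$.

(a) If $M$ has positive sectional curvature and the action is infinitesimally polar, then the action is Cohen-Macaulay. If moreover $\dim M$ is even, then it is equivariantly formal.

(b) If $M$ has nonnegative sectional curvature and the cohomogeneity is two, then the action is Cohen-Macaulay.
\end{theorem}

M.~Amann and M.~Zarei \cite[Conj.~1.1]{AZ} conjectured that isometric actions on simply connected positively curved manifolds are equivariantly formal. In view of the Hopf actions, we read this as a conjecture about even dimensions; part (a) proves it for orbifold quotients. Part (b) comes from a description of all Cohen-Macaulay actions of cohomogeneity two on orientable manifolds (Thm.~\ref{two}). Rem.~\ref{sharp} shows that the obvious weakenings of the hypotheses of Thm.~\ref{curv} lead to false statements.

\section{General considerations}\label{sec:general}

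\subsection{The action of $G$ on $M$}
The sets $M_i$ are closed by the slice theorem. They give rise to the Atiyah-Bredon sequence
\begin{multline}\label{ab}
0\to H^*_G(M)\to H^*_G(M_b)\to H^{*+1}_G(M_{b-1},M_b)\to\cdots\\
\cdots\to H^{*+b}_G(M_0,M_1)\to 0 .
\end{multline}
We need the following two results; see \cite[Thm.~A.1]{GHM} and \cite[Prop.~2.5]{GR}.

\begin{proposition}\label{known}
(a) The action is Cohen-Macaulay if and only if \eqref{ab} is exact.

(b) The action is equivariantly formal if and only if it is Cohen-Macaulay and $b=\rank G$.
\end{proposition}

We use the standard operations on sheaves \cite{KS}. On Borel constructions they are defined by approximating $EG$ by compact manifolds, as in \cite{BL}. Put $\cF=R\pi_*\bQ$. By proper base change, the restriction of $\cF$ to $A/G$, for a locally closed invariant set $A\subset M$, is the corresponding complex for the $G$-space $A$. In particular, the stalk of $\cF$ at the orbit of $x$ has cohomology $H^*(BG_x)$. For closed invariant sets $B\subset A$ we have
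\begin{equation}\label{hyper}
H^*_G(A,B)=H^*(A/G,B/G;\cF),
\end{equation}
compatibly with restrictions and connecting homomorphisms. Similarly, closed subsets of the compact space $C$ are taut, so that
\begin{equation}\label{link}
\cL^*(A,B)=H^*(A,B;\cJ_F)
\end{equation}
for closed sets $B\subset A\subset C$.

\subsection{The action of $Z$ on $F$}
Let $(S,F)$ be a face of rank $k$ and put $F^\circ=F\setminus M_{k+1}$. This is the set of points $x\in F$ for which $S$ is a maximal torus of $G_x$. The group $Z$ is connected, and $W$ acts faithfully on $S$. For another face $(S',F')$ we write $F'\le F$ if $S\subset S'$ and $F'\subset F$. Faces of minimal rank are called \emph{principal}.

\begin{lemma}\label{faces}
(a) There are finitely many conjugacy classes of faces.

(b) The set $F^\circ$ is open, dense and connected in $F$, and it consists of the points at which $Z/S$ has finite isotropy. The map $p$ has finite fibers.

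(c) Let $F$ run through representatives of the faces of rank $k$. Then
\[
q:\coprod_F G\times_NF^\circ\to M\setminus M_{k+1},\qquad [g,x]\mapsto gx,
\]
is a proper map with image $M_k\setminus M_{k+1}$, and its nonempty fibers are acyclic. It induces a homeomorphism $\coprod_FC^\circ/W\to Q_k\setminus Q_{k+1}$.

(d) The faces of the $Z$-action on $F$ are the faces $F'\le F$ of the $G$-action. Both actions attach to $F'$ the same filtered space $C'$.

(e) All principal faces are conjugate, and for every face $F'$ there is a principal face $F\ge F'$. For a principal face, $p$ is onto and $\dim C=\dim Q$.
\end{lemma}

\begin{proof}
(a) After conjugation, $S$ lies in a fixed maximal torus $T$ of $G$. It is then the identity component of one of the finitely many isotropy groups of $T$.

(b) For $x\in F$, a maximal torus of $G_x$ containing $S$ lies in $Z$. Hence
\begin{equation}\label{rk}
\rho(x)=\rank Z_x=k+\rank(Z_x/S).
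\end{equation}
This gives the description of $F^\circ$. Since $F^\circ$ is nonempty, it contains the union of the principal $Z$-orbits, which is dense and connected. The components of the compact manifold $(Gx)^S$ are $Z$-orbits, because $(\g/\g_x)^S=\z/\z_x$. So $p$ has finite fibers.

(c) The map is proper because $F^\circ$ is closed in $M\setminus M_{k+1}$. By sending $[g,x]$ to $(gx,gSg^{-1})$, we identify its domain with the set of pairs $(y,S')$, where $\rho(y)=k$ and $S'$ is a maximal torus of $G_y$. The fiber over $y$ is therefore the quotient of the identity component $G_y^0$ by the normalizer of a maximal torus, which is rationally acyclic. Since $G_y$ is transitive on this fiber, $q$ induces a proper bijection onto $Q_k\setminus Q_{k+1}$ on orbit spaces.

(d) By \eqref{rk}, the maximal tori of $Z_x$ are the maximal tori $S'$ of $G_x$ that contain $S$. The centralizer of such an $S'$ lies in $Z$, and the component of $M^{S'}$ through $x$ lies in $F$.

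(e) If $k$ is the minimum of $\rho$, then $Q\setminus Q_{k+1}$ is connected by the principal orbit theorem. So the first claim follows from (c). Given $(S',F')$, choose $x\in F'^\circ$ and a point $y$ on a principal orbit in a linear slice at $x$. After moving $y$ by an element of $G_x$, some maximal torus $S$ of $G_y$ lies in $S'$. It fixes the segment from $y$ to $x$, so the component $F$ of $M^S$ through $y$ contains $F'$. Since every point lies on a face, $p$ is onto. Finally, $G_y$ acts trivially on the slice at $y$, which is thus also a slice for the $Z$-action on $F$. Hence $\dim C=\dim Q$.
\end{proof}

\section{The decomposition theorem}\label{sec:dec}

In this section we prove Thm.~\ref{dec}. Let $(S,F)$ be a face and $\nu$ the normal bundle of $F$ in $M$. The torus $S$ acts without nonzero fixed vectors on the fibers of $\nu$ and on $\g/\z$. A generic element of its Lie algebra therefore determines complex structures, hence orientations, on both. Let $e,e'\in H^*(BS)$ be the products of the weights of a fiber of $\nu$ and of $\g/\z$, respectively. They are nonzero, and $e$ does not depend on the fiber.

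An element of $N$ multiplies each of the two orientations by a sign. The product of these signs is a character $\epsilon:W\to\{\pm1\}$, and
\begin{equation}\label{sign}
w\cdot(e/e')=\epsilon(w)\,e/e'\qquad(w\in W).
\end{equation}
The degree of $e/e'$ is the even integer $d=\operatorname{codim}F-\dim G/Z$, which may be negative. We define
\[
P_F=H^{*-d}(BS)\otimes\epsilon .
\]
Graded sheaves are regarded as complexes with zero differential.

\begin{lemma}\label{formal}
Let $\pi_F:EG\times_NF^\circ\to C^\circ/W$ be the projection, and regard a character $\chi:W\to\{\pm1\}$ as a local system on its domain. There is an isomorphism
\[
R\pi_{F*}\chi\simeq\bigl(p_*\bQ_{C^\circ}\otimes H^*(BS)\otimes\chi\bigr)^W
\]
which, on the stalk at the image of any $x\in F^\circ$, is the restriction map $H^*(BN_x;\chi)\to(H^*(BS)\otimes\chi)^{N_x}$.
\end{lemma}

\begin{proof}
Since $S$ is central in $Z$, the restriction $H^*(BZ)\to H^*(BS)$ is onto. Choose a $W$-equivariant graded linear section of it. Composing with the map to $H^*_Z(F^\circ)$, we obtain global cohomology classes, and thus a morphism
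\[
\bQ_{C^\circ}\otimes H^*(BS)\to R\pi'_*\bQ,\qquad \pi':EG\times_ZF^\circ\to C^\circ .
\]
For $x\in F^\circ$, the torus $S$ is the identity component of $Z_x$ and is central in it. So $H^*(BZ_x)\to H^*(BS)$ is an isomorphism, and our morphism induces its inverse on the stalk. The morphism is therefore an isomorphism. After applying $p_*$ it commutes with the action of $W$. Since $EG\times_ZF^\circ\to EG\times_NF^\circ$ is a Galois covering with group $W$, the lemma follows by passing to the images of the idempotent $|W|^{-1}\sum_w\chi(w)w$.
\end{proof}

Fix $k$. Let $\cF_k$ be the restriction of $\cF$ to the open set $Q\setminus Q_{k+1}$, and let $i$ be the inclusion of its closed subset $Q_k\setminus Q_{k+1}$. By Lemma~\ref{faces}(c), the components of this subset are the spaces $C^\circ/W$, for the faces of rank $k$.

\begin{proposition}\label{split}
(a) On the component $C^\circ/W$ we have $i^!\cF_k\simeq(p_*\bQ_{C^\circ}\otimes P_F)^W$.

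(b) The natural morphism $\phi:i^!\cF_k\to i^*\cF_k$ has a left inverse.
\end{proposition}

\begin{proof}
We may treat the components separately. Put
\[
X=M\setminus M_{k+1},\qquad A=GF^\circ,\qquad \tilde A=G\times_NF^\circ .
\]
The closed subset $A$ of $X$ is in general singular, but $q:\tilde A\to X$ is a proper map of manifolds, and $\dim X-\dim\tilde A=d$. Its nonempty fibers are acyclic, so $\bQ_A\to Rq_*\bQ$ is an isomorphism of equivariant complexes on $X$. By Verdier duality,
\begin{equation}\label{verdier}
R\Gamma_A\bQ_X=R\mathcal{H}om(\bQ_A,\bQ_X)\simeq Rq_*q^!\bQ_X=Rq_*o[-d],
\end{equation}
where $o$ is the relative orientation sheaf of $q$. Under this isomorphism, the natural map $R\Gamma_A\bQ_X\to\bQ_X$ becomes the trace map of $q$, which induces the Gysin homomorphism $q_*$ in cohomology.

The normal bundle of $F^\circ$ in $\tilde A$ is $F^\circ\times\g/\z$. Hence the local system defined by $o$ on $EG\times_G\tilde A=EG\times_NF^\circ$ is $\epsilon$. Direct images commute with taking sections with supports, so on $A/G=C^\circ/W$ we obtain from \eqref{verdier} and Lemma~\ref{formal} that
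\begin{align*}
i^!\cF_k&\simeq R\pi_{F*}\epsilon[-d]\simeq(p_*\bQ_{C^\circ}\otimes P_F)^W,\\
i^*\cF_k&\simeq R\pi_{F*}\bQ\simeq(p_*\bQ_{C^\circ}\otimes H^*(BS))^W .
\end{align*}
This proves (a).

We claim that for $x\in F^\circ$ the map on stalks
\[
\phi_x:P_F^{N_x}\to H^*(BS)^{N_x}
\]
is multiplication by $e/e'$. An element $a$ of the domain is the restriction to the $S$-fixed point $[1,x]\in\tilde A$ of a class $\tilde a\in H^*_G(q^{-1}U;o)$, where $U$ is a small tube around $Gx$. Its image $\phi_x(a)$ is the restriction of $q_*\tilde a$ to the $S$-fixed point $x$. To compute it, we restrict the group to $S$ and replace $U$ by a small $S$-invariant ball $B$ around $x$.

A pair $(y,S')\in q^{-1}B$ is fixed by $S$ if and only if $S$ fixes $y$ and normalizes $S'$. In that case $S$ centralizes $S'$, and $S=S'$ because $S'$ is a maximal torus of $G_y$. Thus $q$ identifies the fixed point set of $q^{-1}B$ with the ball $B^S=B\cap F$. Let $\tilde\iota:B^S\to q^{-1}B$ and $\iota=q\tilde\iota$ be the inclusions. Over the field of fractions of $H^*(BS)$, the localization theorem \cite{AB} gives $\tilde a=\tilde\iota_*(a/e')$. (For coefficients in $o$, apply it to the associated double cover.) Consequently
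\[
\phi_x(a)=\iota^*q_*\tilde a=\iota^*\iota_*(a/e')=(e/e')\,a,
\]
as claimed.

Let $P'\subset P_F$ consist of those $a$ for which $(e/e')a$ is a polynomial. By \eqref{sign}, $P'$ is a graded $W$-submodule, and multiplication by $e/e'$ is an injective map of graded $W$-modules $P'\to H^*(BS)$. Since $W$ is finite, there is a map of graded $W$-modules $\lambda:H^*(BS)\to P_F$ with $\lambda((e/e')a)=a$ for all $a\in P'$. It induces a morphism $\psi:i^*\cF_k\to i^!\cF_k$. By the claim, $P_F^{N_x}\subset P'$ for all $x$, and $\psi\phi$ is the identity on the cohomology of every stalk. So $\psi\phi$ is an isomorphism in the derived category, which proves (b).
\end{proof}

\begin{proof}[Proof of Thm.~\ref{dec}]
Let $j:Q\setminus Q_k\to Q\setminus Q_{k+1}$ be the inclusion, and consider the distinguished triangle
\[
i_*i^!\cF_k\to\cF_k\to Rj_*\cF_{k-1}\to i_*i^!\cF_k[1].
\]
The composite of its first arrow with $\cF_k\to i_*i^*\cF_k$ is $i_*\phi$. By Prop.~\ref{split}(b) the first arrow has a left inverse, whence
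\[
\cF_k\simeq i_*i^!\cF_k\oplus Rj_*\cF_{k-1}.
\]
Take the derived direct image to $Q$. By Prop.~\ref{split}(a), the first summand becomes the sum of the complexes $(p_*\cJ_F\otimes P_F)^W$ over the faces of rank $k$. Here we use that $p_*$ and the passage to $W$-invariants are exact, and that $P_F$ is bounded below and finite dimensional in each degree. Since $\cF_b=\cF$ and $\cF_{-1}=0$, the theorem follows by induction on $k$.
\end{proof}

The isomorphism depends on choices, and we do not claim that it respects products or the $H^*(BG)$-module structure.

\section{Cohen-Macaulay actions}\label{sec:cm}

\begin{proof}[Proof of Thm.~\ref{main}]
We have $p^{-1}(Q_i)=C_i$, and $p$ is proper. By \eqref{hyper}, \eqref{link} and Thm.~\ref{dec}, there are isomorphisms
\begin{equation}\label{pairs}
H^*_G(M_i,M_l)\simeq\bigoplus_F\bigl(\cL^*(C_i,C_l)\otimes P_F\bigr)^W\qquad(i\le l).
\end{equation}
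They are all induced by one isomorphism of complexes of sheaves, so they commute with restrictions and connecting homomorphisms. Thus \eqref{ab} is the direct sum, over the faces, of the sequences obtained by applying the functor $E\mapsto(E\otimes P_F)^W$ to \eqref{faceseq}.

This functor on $\bQ W$-modules is exact. It also sends nonzero modules to nonzero vector spaces. Indeed, $W$ acts faithfully on $H_2(BS)$, so it has a free orbit there. Restriction of polynomials to this orbit maps $H^*(BS)$ onto the regular representation. Hence every irreducible $\bQ W$-module occurs in $P_F$.

It follows that \eqref{ab} is exact at a given position if and only if the sequences of all faces are exact at that position. Now apply Prop.~\ref{known}.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{tori}]
If $G$ is a torus, then $Z=G$ and $C\subset Q$ for every face. By Lemma~\ref{faces}(b) and (c), the spaces $C^\circ$ are the components of the level sets of the orbit dimension, and $C$ is the closure of $C^\circ$. The sequences \eqref{faceseq} are therefore the same for both actions. Moreover, $b=\rank G$ means that some orbit has dimension zero.
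\end{proof}

For non-abelian groups, the criterion shows that both properties can be tested on a single submanifold.

\begin{corollary}
Let $F$ be a principal face. The action of $G$ on $M$ is Cohen-Macaulay, or equivariantly formal, if and only if the same holds for the action of $Z$ on $F$.
\end{corollary}

\begin{proof}
By Lemma~\ref{faces}(d) and (e), the two actions have the same number $b$ and, up to isomorphism, the same sequences of faces. Also $\rank Z=\rank G$.
\end{proof}

\begin{remark}\label{gapone}
Suppose that $\rho$ takes exactly the values $b-1$ and $b$. The sequence of a face of rank $b$ is always exact. For a principal face we have $\cL^*(C,C_b)=H^*_c(C^\circ)$. So the action is Cohen-Macaulay if and only if $H^*_c(C^\circ)\to H^*(C^\circ)$ is zero for this face.
\end{remark}

\begin{remark}
Cor.~\ref{tori} fails for non-abelian groups, so the spaces $C$ cannot be replaced by their images in $Q$. Let $\Sigma$ be a $2$-torus with a small open disc around $0$ removed, with the involution $-1$. Let $Y$ be the closed $3$-manifold obtained from $\Sigma\times S^1$ by collapsing the circles over $\partial\Sigma$. Then ${\rm SO}(3)\times S^1$ acts on $M=(S^2\times Y)/{\pm1}$, where $-1$ acts antipodally on $S^2$. The orbit space is a disc, with $\rho=1$ in the interior and $\rho=2$ on the boundary. The principal face has $C=\Sigma$, so the action is not Cohen-Macaulay by Rem.~\ref{gapone}. If we take for $\Sigma$ a disc with a half-turn, we get the same orbit space and the same function $\rho$, and the action is Cohen-Macaulay.
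\end{remark}

\section{Infinitesimally polar actions}\label{sec:polar}

\subsection{The structure of the faces}
An orthogonal representation $V$ of a compact Lie group $K$ is \emph{polar} if it has a \emph{section}, that is, a linear subspace which meets all orbits, and always orthogonally. The sections are the normal spaces of the principal orbits. We use the following standard facts, see \cite{PT} and \cite{BCO}.
\begin{itemize}
\item[(P1)] The slice representation at $v\in V$ is polar, and its sections are the sections of $V$ through $v$.
\item[(P2)] The space $V/K^0$ is a closed chamber $D$ of a finite reflection group acting on a section. Interior points of $D$ correspond to principal $K^0$-orbits, and boundary points to orbits of smaller dimension.
\item[(P3)] If $v\in D$ lies on exactly one wall, then the slice representation of $K_v^0$ is the sum of a trivial representation of dimension $\dim D-1$ and a representation that is transitive on its unit sphere, which has positive dimension.
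\end{itemize}

\begin{lemma}\label{polarfix}
Let $V$ be a polar representation of $K$ and $S\subset K$ a torus with centralizer $Z$ in $K$. Then the representation of $Z$ on $V^S$ is polar.
\end{lemma}

\begin{proof}
We first show, by induction on $\dim K$, that a subspace $E\subset V$ with $\langle\fk E,E\rangle=0$ lies in a section. If $\fk E=0$, then $E$ is normal to every orbit, so it lies in every section. Otherwise choose $u\in E$ with $\fk u\ne0$. Then $E$ lies in the slice representation at $u$, and we conclude by (P1) and induction.

For $\xi\in\fk$ let $\bar\xi\in\z$ be its average over $S$. Then $\langle\xi u,w\rangle=\langle\bar\xi u,w\rangle$ for $u,w\in V^S$. Let $v\in V^S$ lie on a principal $Z$-orbit, and let $E$ be the normal space of $Zv$ in $V^S$ at $v$. The formula shows that $E$ is normal to $Kv$. If $\xi\in\fk_v$, then $\bar\xi\in\z_v$ annihilates $E$, so $\langle\fk_vE,E\rangle=0$. By the first paragraph and (P1), $E$ lies in a section of $V$. Hence $\langle\z E,E\rangle=0$. Being the normal space of an orbit, $E$ meets all $Z$-orbits in $V^S$.
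\end{proof}

For the rest of this section, up to Rem.~\ref{sharp}, the action of $G$ is assumed to be infinitesimally polar. For a face of rank $k$ we write $\partial C=C_{k+1}$, and we call the face \emph{closed} if $\partial C=\emptyset$.

\begin{proposition}\label{local}
(a) Near each of its points, the pair $(C,\partial C)$ is homeomorphic to $(D/\Gamma,\partial D/\Gamma)$ near the origin, where $D$ is a chamber as in (P2) and $\Gamma$ is a finite group of linear isometries of $D$.

(b) The number $\dim C+k$ is the same for all faces.
\end{proposition}

\begin{proof}
(a) Let $x\in F$ and let $V$ be the slice representation of $G_x$. The slice representation of the $Z$-action on $F$ at $x$ is $V^S$, and it is polar by Lemma~\ref{polarfix}. Take $D=V^S/Z_x^0$ and $\Gamma=Z_x/Z_x^0$. By Lemma~\ref{faces}(b) and (P2), $C^\circ$ corresponds to the interior of $D$.

(b) Let $F'\le F$ be distinct faces. We find a face $F_1$ of rank $k+1$ with $F'\le F_1\le F$ and $\dim C_1=\dim C-1$. The assertion then follows by induction and Lemma~\ref{faces}(e).

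Choose $x\in F'^\circ$. The group $Z_x/S$ has positive dimension, so the chamber $D$ at $x$ has a wall. Let $y$ be a point of the slice at $x$ that lies on exactly one wall. By (P3), $Z_y^0/S$ acts transitively on a sphere of positive dimension, and it does so with finite isotropy. Being a finite cover of a sphere, this group has rank one. Its maximal torus has no fixed point on the sphere. In particular,
\begin{equation}\label{wall}
\rho(y)=k+1\quad\text{if $y$ lies on exactly one wall.}
\end{equation}
After moving $y$ by an element of $Z_x^0$, some maximal torus $S_1$ of $Z_y$ lies in $S'$. The component $F_1$ of $M^{S_1}$ through $y$ contains the segment from $y$ to $x$, so $F'\le F_1\le F$. The slice representation of $F_1$ at $y$ is the $S_1$-fixed part of that of $F$, which is the trivial summand in (P3). Hence $\dim C_1=\dim C-1$.
\end{proof}

\begin{corollary}\label{polarcrit}
An infinitesimally polar action is Cohen-Macaulay if and only if
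\[
0\to H^*(C)\to H^*(C_b)\to H^{*+1}(C_{b-1},C_b)\to\cdots\to H^{*+b-k}(C,\partial C)\to0
\]
is exact for every face. Whether or not this holds, there is an isomorphism of graded vector spaces $H^*_G(M)\simeq\bigoplus_F(H^*(C)\otimes P_F)^W$.
\end{corollary}

\begin{proof}
The quotient of a convex set by a finite linear group is contractible. By Prop.~\ref{local}(a), the map $\bQ_C\to\cJ_F$ is therefore an isomorphism, so $\cL^*=H^*$. Apply Thm.~\ref{main} and \eqref{pairs}.
\end{proof}

If $M$ is orientable, then so is $F$, and $C^\circ$ is an oriented orbifold, since the connected group $Z/S$ acts on $F^\circ$ with finite isotropy. Poincar\'e duality and the equality $H^*(C^\circ)=H^*(C)$ give
\begin{equation}\label{pd}
H^j(C,\partial C)=H^j_c(C^\circ)\simeq H^{\dim C-j}(C)^* .
\end{equation}

\subsection{The case of positive curvature}
The next result is a non-abelian counterpart of the theorems on face-acyclic orbit spaces in \cite{MP} and \cite{GT}.

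\begin{proposition}\label{acyclic}
Assume that $M$ is orientable and that $C$ is acyclic for every face which is not closed. Then the action is Cohen-Macaulay.
\end{proposition}

\begin{proof}
By Prop.~\ref{local}(b), there is an $m\ge0$ such that $\dim C=m+b-i$ for all faces of rank $i$. By Lemma~\ref{faces}(c), $H^*(Q_i,Q_{i+1})$ is a direct sum of spaces $H^*_c(C^\circ)^W$, for faces of rank $i$. If none of these faces is closed, then by \eqref{pd} it is concentrated in degree $m+b-i$.

We first show that every closed face has rank $b$. Let $a$ be the least rank of a closed face, and suppose $a<b$. The image of such a face in $Q$ is compact, open in $Q_a$, and disjoint from $Q_b$. So $Q_a$ is disconnected. On the other hand, for $i<a$ we have $m+b-i\ge2$, hence $H^1(Q_i,Q_{i+1})=0$. It follows that $H^1(Q,Q_a)=0$. Since $Q$ is connected, so is $Q_a$, a contradiction.

The sequences of the closed faces are thus exact. For any other face, consider the spectral sequence
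\[
E_1^{s,t}=H^{s+t}(C_{b-s},C_{b-s+1})\Rightarrow H^{s+t}(C).
\]
By Lemma~\ref{faces}(d), the first paragraph applies to the $Z$-action on $F$. Hence the columns $s>0$ are concentrated in the row $t=m$. The column $s=0$ vanishes for $t>m$, for dimension reasons. So $E_2=E_\infty$. Since $C$ is acyclic, $E_2$ is concentrated in the column $s=0$, where it equals $H^*(C)$. This is the exactness required in Cor.~\ref{polarcrit}.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{curv}(a)]
We may assume that $M$ is orientable. Indeed, otherwise the action lifts to the orientation cover $\tilde M$, where it satisfies the same hypotheses, and $H^*_G(M)$ is a direct summand of the module $H^*_G(\tilde M)$.

Let $F$ be a face which is not closed. It is totally geodesic, so $C=F/Z$ is a compact Alexandrov space with a positive lower curvature bound. Its boundary is nonempty by Prop.~\ref{local}(a). Every such space is contractible, by Perelman's soul theorem \cite{Pe}; see also \cite{Pet}. So Prop.~\ref{acyclic} applies.

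If $\dim M$ is even, then a maximal torus of $G$ has a fixed point, by Berger's theorem (see \cite{Gr}). Hence $b=\rank G$, and the action is equivariantly formal by Prop.~\ref{known}(b).
\end{proof}

\subsection{The case of cohomogeneity two}
Representations of cohomogeneity two are polar, so the preceding results apply whenever $\dim Q=2$. Let $M$ be orientable and $F$ a principal face. In Prop.~\ref{local}(a), $D$ is a plane, a half-plane or a sector, and $\Gamma$ preserves its orientation. In the last two cases $\Gamma$ therefore acts trivially. So $C$ is a compact connected orientable surface with boundary $\partial C$.

\begin{theorem}\label{two}
Let $G$ act with cohomogeneity two on the orientable manifold $M$, and let $F$ be a principal face, of rank $k$. Then $b\le k+2$. The action is Cohen-Macaulay if and only if one of the following holds:
\begin{itemize}
\item[(i)] $b=k$;
\item[(ii)] $b=k+1$ and $C$ has genus zero;
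\item[(iii)] $b=k+2$ and $C$ is a disc.
\end{itemize}
\end{theorem}

\begin{proof}
The inequality follows from Prop.~\ref{local}(b). Faces of rank $b$ impose no condition, which settles the case $b=k$. If $b>k$, then $\partial C\ne\emptyset$, because $p$ is onto. For $b=k+1$, the condition of Cor.~\ref{polarcrit} is that $H^*(C)\to H^*(\partial C)$ be injective, and this means that the genus is zero.

Let $b=k+2$. Then $C_b$ is finite. If the action is Cohen-Macaulay, then $H^1(C)$ injects into $H^1(C_b)=0$, so $C$ is a disc. Conversely, let $C$ be a disc. A non-principal face that is not closed has rank $k+1$, and its orbit space is an interval. So Prop.~\ref{acyclic} applies.
\end{proof}

\begin{proof}[Proof of Thm.~\ref{curv}(b)]
As before, we may assume that $M$ is orientable, and by Thm.~\ref{two} also that $b>k$. By Lemma~\ref{polarfix}, \cite{LT} and O'Neill's formula, $C$ is a Riemannian orbifold of nonnegative curvature. Its orbifold Euler characteristic is therefore nonnegative. This number is at most $\chi(C)$, and it is strictly smaller if $\partial C$ has a corner. Hence $C$ is a disc, or an annulus without corners. In the second case $b=k+1$ by \eqref{wall}. In both cases Thm.~\ref{two} applies.
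\end{proof}

\begin{remark}\label{sharp}
In each of the following examples a torus acts isometrically on a manifold of total Betti number $4$, and the fixed point set has total Betti number $2$. Such an action is not equivariantly formal, and by Prop.~\ref{known}(b) it is not Cohen-Macaulay.

(a) Let $S=\{{\rm diag}(z,z^2,z^{-3})\}$ act by left translations on the positively curved Aloff-Wallach space ${\rm SU}(3)/S$. The fixed point set is a circle. So infinitesimal polarity cannot be dropped from the first assertion of Thm.~\ref{curv}(a).

(b) Let $M$ be the quotient of $S^3\times S^3\subset\bC^2\times\bC^2$ by the circle action $z\cdot(x_1,x_2,u,v)=(zx_1,zx_2,zu,v)$. It is a nonnegatively curved $S^3$-bundle over $S^2$. The circle that rotates $v$ acts polarly, with section $\{v\in\mathbb{R}\}$, and its fixed point set is $S^3$. So positive curvature cannot be weakened to nonnegative curvature in Thm.~\ref{curv}(a), even for polar actions.

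(c) On the same manifold, the $2$-torus that rotates $x_2$ and $v$ fixes exactly one circle. So Thm.~\ref{curv}(b) fails in cohomogeneity three.
\end{remark}

\appendix
\section{Depth and syzygies}

The sequences of the faces also measure how far an action is from being Cohen-Macaulay. Put $r=\rank G$ and $R=H^*(BG)$. For a face $F$, let $\cB_F$ be the complex with
\[
\cB^j_F=\cL^{*+j}(C_{r-j},C_{r-j+1})\qquad(0\le j\le r)
\]
and the connecting homomorphisms as differentials. An $R$-module $E$ is a \emph{$j$-th syzygy} if there is an exact sequence $0\to E\to E_1\to\cdots\to E_j$ with $E_1,\dots,E_j$ finitely generated and free. Part (a) below is an analogue of Hochster's formula for Stanley-Reisner rings. For locally standard torus actions, results of this kind are due to Franz \cite{Fr2}.

\begin{theorem}
(a) If $M$ is orientable, then, as graded vector spaces and up to a shift of degrees,
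\[
\Ext^j_R(H^*_G(M),R)\simeq\bigoplus_F\bigl(H^j(\cB_F)\otimes P_F\bigr)^W .
\]
The depth of $H^*_G(M)$ is $r-\max\{j\mid H^j(\cB_F)\ne0\text{ for some face }F\}$.

(b) Let $1\le j\le r$. Then $H^*_G(M)$ is a $j$-th syzygy if and only if
\[
0\to H^*(C^\circ)\to\cB^0_F\to\cdots\to\cB^{j-1}_F
\]
is exact for every face $F$.
\end{theorem}

\begin{proof}
Let $AB$ be the complex with $AB^j=H^{*+j}_G(M_{r-j},M_{r-j+1})$. We use two theorems of Franz \cite[Thms.~1.3 and 1.4]{Fr1}. They are stated there over $\mathbb{R}$, and are not affected by extension of scalars.
\begin{itemize}
\item $H^j(AB)=\Ext^j_R(H^G_*(M),R)$. Here the equivariant homology $H^G_*(M)$ is isomorphic to $H^*_G(M)$, up to a shift, if $M$ is orientable.
\item $H^*_G(M)$ is a $j$-th syzygy if and only if the sequence $0\to H^*_G(M)\to AB^0\to\cdots\to AB^{j-1}$ is exact.
\end{itemize}
The depth of a nonzero finitely generated graded $R$-module $E$ equals $r-\max\{j\mid\Ext^j_R(E,R)\neq0\}$. Both assertions now follow from \eqref{pairs}, since the functors $(-\otimes P_F)^W$ are exact and annihilate no nonzero module.
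\end{proof}

\end{document}
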